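\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[english]{babel}
\usepackage[margin=28mm]{geometry}
\usepackage{hyperref}

\newtheorem{theor}{Theorem}[section]
\newtheorem{lemma}[theor]{Lemma}
\newtheorem{cor}[theor]{Corollary}

\newcommand{\End}{\mathrm{End}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\Spin}{\mathrm{Spin}}
\newcommand{\sgn}{\mathrm{sgn}}
\newcommand{\s}{\Sigma}
\newcommand{\tA}{\widetilde{A}}
\newcommand{\hL}{\widehat{L}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\Mull}{{\tt M}}
\newcommand{\la}{\lambda}
\newcommand{\eps}{\varepsilon}
\newcommand{\da}{{\downarrow}}
\newcommand{\ua}{{\uparrow}}
\renewcommand{\phi}{\varphi}
\renewcommand{\labelenumi}{{\rm(\roman{enumi})}}

\begin{document}

\begin{center}
{\Large Overgroups of irreducible alternating groups\\[3pt] in characteristic different from 2}
\end{center}
\begin{center}
Claude\\
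Autonomous unpublished manuscript
\end{center}

\begin{abstract}
For all large $n$, in every characteristic other than 2 and for every irreducible $A_n$-module $V$, we determine the overgroups of $A_n$ in $PGL(V)$. The main step is to classify the modules of simple algebraic groups which restrict to irreducible $A_n$-modules.
\end{abstract}

\section{Introduction}

Let $F$ be an algebraically closed field of characteristic $p\geq 0$, let $H$ be a finite non-abelian simple group and let $V$ be a non-trivial irreducible $FH$-module. An \emph{overgroup} of $H$ is a closed, possibly finite, subgroup $K$ with $H\leq K\leq PGL(V)$. Let $G$ be a simple simply connected algebraic group over $F$. We say that $K$ is \emph{of type $G$} if some normal subgroup of $K$ containing $H$ is the image of $G$, or of a finite group of Lie type $G^\sigma$, under an irreducible representation of $G$ on $V$. We call $K$ \emph{classical} if moreover the image of $G$ is $PSL(V)$, $PSp(V)$ or $PSO(V)$. The overgroups which are not classical and do not normalise $H$ are the obstructions to the maximality of the normaliser of $H$ in a finite classical group. Finding them is the goal of the Aschbacher--Scott program \cite{a,as}.

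For $H=A_n$ these obstructions have been examined one kind at a time. Overgroups preserving a tensor decomposition come from irreducible tensor products. These were classified by Bessenrodt and Kleshchev \cite{bk0,bk} for $p=0$ and $p\geq 7$, by Morotti \cite{m5} for $p=5$, and later by Morotti \cite{m23,m2,mc} in the remaining characteristics and for the double covers. Overgroups with alternating socle are known from the classification of irreducible restrictions \cite{sa,brk,ks,kst,kmt}. Imprimitive modules are studied in \cite{dm,nn}. For overgroups of type $G$ only partial results were available. Embeddings of $A_n$ in classical groups were studied by Husen \cite{h1,h2,h3}. For instance, \cite{h3} excludes orthogonal groups with natural module of dimension greater than $n^6$, for $p>3$ and under conditions on the highest weight. Symmetric and exterior squares are treated in \cite{mm}, and higher symmetric powers in \cite{gt}.

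We solve the whole problem for $p\neq 2$ and large $n$. Let $D$ be the non-trivial composition factor of the natural permutation module and let $N=\dim D$. Thus $N=n-2$ if $p\mid n$, and $N=n-1$ otherwise. The rest of the notation is recalled in Section \ref{sn}.

\begin{theor}\label{main}
There is an absolute constant $n_0$ with the following property. Let $n\geq n_0$, let $p\neq 2$ and let $V$ be a non-trivial irreducible $FA_n$-module. Let $K$ be an overgroup of $A_n$ which is not classical and does not normalise $A_n$. Then one of the following holds, and all of these cases occur.
\begin{enumerate}
\item $K$ has socle $A_{n+1}$ or $A_{n+2}$, containing $A_n$ naturally, and $V\cong E^\mu_{(\pm)}\da_{A_n}$. Here $\mu\vdash n+1$ is a JS-partition, or $\mu=\mu^\Mull\vdash n+1$ has exactly two normal nodes, both of non-zero residue, or $\mu=\mu^\Mull\vdash n+2$ is a JS-partition.
\item $p\nmid n$ and $K$ preserves a decomposition $V\cong D\otimes E^\mu_\pm$, where $\mu=\mu^\Mull\vdash n$ is a JS-partition.
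\item $p\nmid n-1$ and $K$ permutes the $n$ summands of $V\cong E^\mu_\pm\ua^{A_n}$, where $\mu=\mu^\Mull\vdash n-1$ is a JS-partition.
\item $p\nmid n$, $n$ is even, $V\cong\Lambda^{n/2}D$ and $K$ is monomial.
\item $V\cong\Lambda^aD$ with $2\leq a<N/2$, and $K$ is of type $SL_N$, $\Spin_N$ or, if $N=2a+1$, $\Spin_{N+1}$. Or $N$ is even, $V$ is one of the two summands of $\Lambda^{N/2}D$, and $K$ is of type $\Spin_N$.
\item $p\mid n$, $V\cong S^{(n-a-1,2,1^{a-1})}\da_{A_n}$ with $1\leq a<N/2$ and $p\nmid a+1$, and $K$ is of type $\Spin_N$.
\end{enumerate}
\end{theor}

\begin{cor}\label{max}
Let $\Gamma$ be a finite almost simple classical group of odd characteristic with socle $\Gamma_0$. Let $H\cong A_n$, $n\geq n_0$, be the socle of a subgroup of $\Gamma_0$ in Aschbacher's class $\mathcal S$, given by a module $V=E^\la_{(\pm)}$, and assume that $\Gamma=\Gamma_0N_\Gamma(H)$. Then $N_\Gamma(H)$ is maximal in $\Gamma$ unless $V$ appears in Theorem \ref{main}. In particular it is maximal whenever $\la$ has at least four normal nodes.
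\end{cor}

Most of the paper is devoted to the next theorem. It is the counterpart for alternating subgroups of the work of Dynkin and Seitz \cite{se} on connected subgroups. We write $\tA_n$ for the double cover of $A_n$.

\begin{theor}\label{def}
Let $n\geq n_0$, let $p\neq 2$ and let $\tA_n\to G$ be a homomorphism to a simple simply connected algebraic group over $F$. Let $V$ be a non-trivial irreducible $G$-module on which the centre of $\tA_n$ acts trivially. If $V\da_{A_n}$ is irreducible, then $G$ is classical, with natural module $W$ say. Up to Frobenius twists and graph automorphisms, either $V=W$ or one of the following holds.
\begin{enumerate}
\item $G=SL(W)$, $W=D$ and $V=\Lambda^aW$ with $2\leq a<N/2$.
\item $G=\Spin(W)$, $W=D$ and $V=L(1^a)$ with $2\leq a\leq N/2$.
\item $G=\Spin(W)$, $W=D\perp F$, $N$ is odd and $V=L(1^{(N+1)/2})$.
\item $G=\Spin(W)$, $W=D$, $p\mid n$ and $V=L(2,1^{a-1})$ with $1\leq a<N/2$ and $p\nmid a+1$.
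\end{enumerate}
Conversely, $V\da_{A_n}$ is irreducible in these four cases.
\end{theor}

The exterior powers are well known examples, as is (iv) for $a=1$, see \cite{mm}. We are not aware of an earlier appearance of the general family (iv). The constant $n_0$ depends neither on $p$ nor on $V$, but we have not computed it. We do not treat $p=2$ or spin modules $V$, where further examples exist. The classification of finite simple groups is used for Theorem \ref{main}, but not for Theorem \ref{def}.

Apart from the known results on tensor products and alternating overgroups, the proof has four parts.
\begin{enumerate}
\item $K$ is of type $G$ and $W\not\cong D$ is irreducible. A quadratic invariant in the enveloping algebra shows that $V$ is $W$ or $W^*$, see Section \ref{sl}.
\item $K$ is of type $G$ and $W\cong D$. This is the hardest case. We degenerate sums over small subsets of $\{1,\ldots,n\}$ to operators of extreme weight, see Sections \ref{ss}--\ref{st}. Theorem \ref{def} follows in Section \ref{sd}.
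\item $K$ is imprimitive or normalises an elementary abelian group, see Section \ref{si}.
\item $K$ is of Lie type in a characteristic different from $p$, see Section \ref{sc}.
\end{enumerate}
The last two parts are auxiliary, and we prove them only in the form needed here. The general strategy of finding non-scalar endomorphisms by means of small permutation modules comes from \cite{sa,bk,ks,m5}.

\section{Notation and basic results}\label{sn}

From now on $p\neq 2$ and $n$ is sufficiently large. The word ``bounded'' and the symbols $O$ and $o$ refer to $n\to\infty$ and are uniform in $p$ and in the modules involved. If $p=0$, we agree that $p$ divides only $0$ and exceeds every integer. The results on finite groups quoted for odd $p$ then remain true, as one sees by taking a large prime.

\subsection*{Symmetric and alternating groups}

We write $S^\la$ and $D^\la$ for the Specht modules and the irreducible modules of $\s_n$, and $D^{\la^\Mull}=D^\la\otimes\sgn$. The restriction $D^\la\da_{A_n}$ is an irreducible module $E^\la$ if $\la\neq\la^\Mull$, and a sum $E^\la_+\oplus E^\la_-$ of two irreducible modules otherwise. The faithful irreducible $\tA_n$-modules are the \emph{spin} modules. All these modules have dimension at most $\sqrt{n!}$.

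Let $M=F^n$ be the permutation module, with orthonormal basis $v_1,\ldots,v_n$. The form induces a non-degenerate form on $D$. For a proper subset $I\subset\{1,\ldots,n\}$ let $D_I\subseteq D$ be the span of the $v_a-v_b$ with $a,b\in I$. It is non-degenerate if $p\nmid|I|$. By Peel's theorem \cite[24.1]{jb} the modules $\Lambda^aD$, $0\leq a\leq N$, are irreducible and pairwise non-isomorphic for $\s_n$. Since $\Lambda^aD\otimes\sgn\cong\Lambda^{N-a}D$, they remain irreducible for $A_n$ unless $a=N/2$.

The blocks of $\s_n$ are determined by residue contents. Let $e_i$ and $f_i$ be the $i$-restriction and $i$-induction functors. On the class of $S^\la$ they act by removing or adding a node of residue $i$ in all possible ways. We use the following facts from \cite[Chapter 11]{kb}, see also \cite[Section 2]{m5}. The number of normal $i$-nodes of $\la$ equals both $\dim\End(e_iD^\la)$ and the largest $r$ with $e_i^rD^\la\neq 0$. If this number is positive, $e_iD^\la$ has a simple socle, which determines $\la$. It is 1 exactly when $e_iD^\la$ is irreducible. The same statements hold for $f_i$ and conormal nodes, and there is one more conormal node than there are normal nodes. Tensoring with $\sgn$ changes the signs of the residues. A \emph{JS-partition} is one with a single normal node.

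\begin{lemma}\label{tens}
Let $V_1,V_2$ be $F\tA_n$-modules of dimension greater than 1. Then $V_1\otimes V_2$ is irreducible and not spin if and only if $p\nmid n$ and the two factors are $D$ and $E^\mu_\pm$ for a JS-partition $\mu=\mu^\Mull$. The product is then of the form $E^\nu$. In particular neither factor is again such a product.
\end{lemma}

\begin{proof}
This is contained in \cite[Theorem 1.2]{mc}.
\end{proof}

The next proof counts signs of commuting transpositions, an idea also used in \cite{klt}.

\begin{lemma}\label{dim}
Let $W$ be an irreducible $F\tA_n$-module other than $F$ and $D$.
\begin{enumerate}
\item If $W$ is spin or of the form $E^\la_\pm$, then $\dim W\geq 2^{n/5}$.
\item $\dim W\geq n(n-5)/4$. This also holds in characteristic 2.
\item If $W=E^\la$, then $(1,2),(3,4),(5,6),(7,8)$ act by $1,-1,1,-1$ on some non-zero vector of $D^\la$.
\end{enumerate}
\end{lemma}

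\begin{proof}
The group $\tA_n$ contains a central product of $\lfloor n/4\rfloor$ quaternion groups, which gives (i) for spin modules. Part (ii) now follows from \cite[Theorem 7]{jd}.

Let $k=\lfloor n/2\rfloor$ and decompose $D^\la$ into common eigenspaces for $(1,2),\ldots,(2k-1,2k)$. Let $J$ be the set of the numbers of signs $-1$ which occur. Then $\dim D^\la\geq\binom kj$ for $j\in J$. Any transposition commutes with all but at most two of the given ones. So, by irreducibility, consecutive elements of $J$ differ by at most 2. If $\la=\la^\Mull$ then $J=k-J$, so some $j\in J$ has $|j-k/2|\leq 1$, and (i) follows.

If (iii) fails, we may assume that $J\subseteq\{0,1\}$, after tensoring with $\sgn$ if necessary. A vector negated by $(1,2)$ is then fixed by $\s_{\{3,\ldots,n\}}$, so $D^\la$ is a quotient of $\Lambda^2M$. Hence $D^\la=\Lambda^2D$. But $2\in J$ for this module, a contradiction.
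\end{proof}

\subsection*{Algebraic groups}

Our reference is \cite{ja}. The irreducible module of highest weight $\la$ is $L(\la)$, and weights of classical groups are written $\la=\sum\la_i\eps_i=(\la_1,\la_2,\ldots)$. We will use the following standard observation several times.

\begin{lemma}\label{rad}
Let $T$ be a module with a non-degenerate contravariant form and with highest weight $\la$, of multiplicity one. Let $\Delta$ be the submodule generated by $T_\la$. Then $L(\la)\cong\Delta/(\Delta\cap\Delta^\perp)$, and $\Delta^\perp$ has the same composition factors as $T/\Delta$.
\end{lemma}

Let $W$ be an orthogonal space of large dimension $2m$ or $2m+1$. Take a basis consisting of hyperbolic pairs $u_i,u_i'$, $1\leq i\leq m$, together with a unit vector $u_0$ if $\dim W$ is odd. We identify $\End_F(W)$ with $W\otimes W$ and $\mathfrak{so}(W)$ with $\Lambda^2W$. A dominant weight $\la$ is restricted if the numbers $\la_i-\la_{i+1}$ for $i<m$, together with $\la_{m-1}+\la_m$ in even dimension or $2\la_m$ in odd dimension, are less than $p$.

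For a partition $\nu$ with at most $m$ parts and with column lengths $\nu_j'$ put
\[T^\nu=\bigotimes_{j=1}^{\nu_1}\Lambda^{\nu'_j}W,\qquad w_\nu=\bigotimes_{j=1}^{\nu_1}u_1\wedge\cdots\wedge u_{\nu'_j}.\]
Let $\Delta^\nu$ be the $O(W)$-span of $w_\nu$, and let $\hL(\nu)$ be its quotient by the radical of the invariant form. Call $\nu$ \emph{chiral} if $\dim W=2m$ and $\nu_m>0$. As an $SO(W)$-module, $\hL(\nu)$ is $L(\nu)\oplus L(\nu_1,\ldots,\nu_{m-1},-\nu_m)$ if $\nu$ is chiral, and $L(\nu)$ otherwise.

Since $p\neq 2$, the exterior powers of $W$ are irreducible Weyl modules, except that in even dimension the middle one is a sum of two such modules. Hence $T^\nu$ is a tilting module, and $\Delta^\nu$ is a reduction modulo $p$ of the irreducible $O(W)$-module labelled by $\nu$ in characteristic 0. As in Lemma \ref{rad}, in the Grothendieck group of $O(W)$ we have
\begin{equation}\label{R}
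[\hL(\nu)]=[\Delta^\nu]-R,\qquad 0\leq R\leq[T^\nu]-[\Delta^\nu].
\end{equation}

Statements close to the next lemma appear in the work of Suprunenko, see \cite{su}.

\begin{lemma}\label{root}
Let $\la$ be a restricted weight of $\Spin(W)$.
\begin{enumerate}
\item If $d\leq\la_1+\la_2$ and $d<p$, then $(u_1\wedge u_2)^dL(\la)\neq 0$.
\item $\prod_{i<m}(u_1'\wedge u_{i+1})^{\la_i-\la_{i+1}}L(\la)\neq 0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\alpha_i$ be the simple roots and put $a_i=\langle\la,\alpha_i^\vee\rangle<p$.

(i) Let $\theta=\eps_1+\eps_2$. Let $w_j=s_{i_1}\cdots s_{i_j}$ be the initial segments of a reduced word for the longest element of the Weyl group, and define $r$ by $w_{r-1}\alpha_{i_r}=\theta$. For $j<r$ and $0\leq k\leq a_{i_j}$, the element $\mu=w_{j-1}(\la-k\alpha_{i_j})$ is a weight of $L(\la)$. On the other hand $\mu+\theta$ is not, because $w_{j-1}^{-1}\theta$ is a positive root different from $\alpha_{i_j}$. Along this chain of weights $\langle\mu,\theta^\vee\rangle$ decreases from $\la_1+\la_2$ to $a_{i_r}$ in steps of 0 or 1. So it takes a value $d'$ with $d\leq d'<p$. On a corresponding weight vector the $d'$-th power of the root vector for $-\theta$ is non-zero.

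(ii) Consider the Levi subgroup $SL_m$. Let $\delta_i$ be the minor with columns $1,\ldots,i$ and rows $2,\ldots,i+1$. Then $\prod_{i<m}\delta_i^{a_i}$ is a matrix coefficient of $L(\la)$. On the transvection $u_1\mapsto u_1+\sum t_iu_{i+1}$ it takes the value $\pm\prod t_i^{a_i}$. In the action of this transvection, the coefficient of $\prod t_i^{a_i}$ is the operator in (ii) divided by $\pm\prod a_i!$.
\end{proof}

\section{Large natural modules}\label{sl}

In this section $G$ is $SL(W)$, $Sp(W)$ or $\Spin(W)$, with Lie algebra $\g$. We assume that $\tA_n\to G$ is irreducible both on $W$ and on $V=L(\la)$, where $\la\neq 0$ is restricted.

Let $\Theta=\sum X_i\otimes X_i'\in\g\otimes\g$ be $\tA_n$-invariant. By Schur's lemma $\sum X_iX_i'$ is a scalar on $V$. Therefore, for every maximal torus of $G$, each component of $\Theta$ of non-zero weight acts as zero on $V$.

\begin{lemma}\label{small}
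If $G=\Spin(W)$ and $W=E^\mu\not\cong D$, then $V=W$.
\end{lemma}

\begin{proof}
Here $\s_n$ acts orthogonally on $W=D^\mu$. Let $\Theta$ correspond to the symmetric form $\sum_t\langle\xi,t\eta\rangle$ on $\Lambda^2W$, where $t$ runs over the transpositions. We will find $u,v$ spanning a totally isotropic plane such that
\[Q(u,v)=\sum_t\big(\langle u,tu\rangle\langle v,tv\rangle-\langle u,tv\rangle^2\big)\neq 0.\]

By Lemma \ref{dim}(iii), $W\da_{\s_4\times\s_4}$ has a composition factor $U\boxtimes U'$ with $\dim U=\dim U'=3$. This module is projective and orthogonal, so it occurs as a non-degenerate submodule. Let $x,y\in U$ be unit vectors on which $(1,2),(3,4)$ act by $1,-1$ and by $-1,1$ respectively. Then $\langle x,ty\rangle=\pm\frac12$ for the four transpositions $t$ joining $\{1,2\}$ to $\{3,4\}$. Define $x',y'\in U'$ in the same way, and put
\[a=x\otimes x',\quad b=x\otimes y',\quad c=y\otimes x',\quad d=y\otimes y'.\]
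Write $[ab|cd]=\sum_t\langle a,tb\rangle\langle c,td\rangle$. The number $\langle a,tb\rangle$ vanishes if $t$ commutes with one of $(1,2),\ldots,(7,8)$ which has different signs on $a$ and $b$, and similarly for the other pairs. Hence $[ab|cd]=[ac|bd]=1$ and $[ad|bc]=0$. With $i^2=-1$ we get
\[\frac14\sum_{\eps,\delta=\pm1}\eps\delta\,Q(a+i\eps b,\,c+i\delta d)=-4[ab|cd]+2[ac|bd]+2[ad|bc]=-2.\]
So $u$ and $v$ exist.

Choose a hyperbolic basis with $u_1'=u$ and $u_2'=v$. The component of $\Theta$ of weight $2\eps_1+2\eps_2$ shows that $(u_1\wedge u_2)^2V=0$. By Lemma \ref{root}(i) we have $\la_1+\la_2\leq 1$, so $V$ is $W$ or a (half-)spin module of $G$. The latter has dimension greater than $\sqrt{n!}$ by Lemma \ref{dim}(ii).
\end{proof}

\begin{lemma}\label{huge}
If $W$ is a spin module of $\tA_n$ or is of the form $E^\mu_\pm$, then $V$ is $W$ or $W^*$.
\end{lemma}

\begin{proof}
Let $g$ run over the lifts of order 3 of the 3-cycles. The operators $g-g^{-1}$ lie in $\g$ and span a non-zero quotient of $\Lambda^3M$. Let $Y$ be an irreducible submodule of this span. Then $Y\cong\Lambda^jD$ with $1\leq j\leq 3$. So $Y$ contains no non-zero scalar, has dimension $\rho\leq n^3$, and has an invariant symmetric form. Take an orthonormal basis $X_i$ of $Y$ and put $\Theta=\sum X_i\otimes X_i$.

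By a standard basis of $W$ we mean any basis if $G=SL(W)$, and a hyperbolic basis otherwise. Let $X_{ab}$ be the coefficient in $X$ of the root vector $E_{ab}$ for $\eps_a-\eps_b$. An element of $\mathfrak{gl}(W)$, $\mathfrak{sp}(W)$ or $\mathfrak{so}(W)$, respectively, with $X_{13}=0$ in all standard bases is a scalar. Therefore the elements $Z=\sum_i(X_i)_{13}X_i$ span $Y$ as the basis varies.

We claim that one of these elements has $\mathrm{rank}(Z-c)>16(\rho+1)$ for all $c\in F$. Otherwise $Y$ has a common eigenspace of codimension at most $16\rho(\rho+1)$. This is less than $\frac12\dim W$ by Lemma \ref{dim}(i). Such an eigenspace is unique, hence $\tA_n$-invariant, hence equal to $W$. But $Y$ does not consist of scalars, so the claim holds.

Fix such a $Z$ and its basis. Let $W_0$ be the span of the basis vectors with indices 1 and 3, together with their hyperbolic partners if there is a form. We can decompose the span of the other basis vectors as $W_1\oplus W_2$, orthogonally if there is a form, so that
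\[\mathrm{codim}\,W_1\leq 8(\rho+1),\qquad YW_0\subseteq W_0\oplus W_2,\qquad YW_1\subseteq W_1\oplus W_2.\]
The diagonal block of $Z$ on $W_1$ is not a scalar. So we can choose new basis vectors with indices 2 and 4 in $W_1$ such that $Z_{24}\neq 0$. In the new basis no element of $Y$ involves a root $\pm\eps_a\pm\eps_b$ with $a\in\{1,3\}$ and $b\in\{2,4\}$. The component of $\Theta$ of weight $\eps_1+\eps_2-\eps_3-\eps_4$ therefore acts as $2Z_{24}E_{13}E_{24}$. Thus $E_{13}E_{24}V=0$. Taking commutators with $E_{31}$ and $E_{42}$ gives
\[(\kappa_1-\kappa_3)(\kappa_2-\kappa_4)\equiv 0\pmod p\]
for every weight $\kappa$ of $V$.

By Premet's theorem \cite{pr}, $V$ has the same set of weights as in characteristic 0. Suppose that $V\neq W,W^*$. If $G\neq SL(W)$, then one of $\eps_1+\eps_2$, $\eps_1+\eps_2+\eps_3$ and $(\frac12,\ldots,\frac12,\pm\frac12)$ is a weight. If $G=SL(W)$, then one of $\eps_1-\eps_2$, $\pm(\eps_1+\eps_2-\eps_3)$ and $\eps_1+\cdots+\eps_k$, $2\leq k\leq\dim W-2$, is a weight. Each of these has a Weyl conjugate for which the product above is $\pm1$, a contradiction.
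\end{proof}

\section{Sums over small subsets}\label{ss}

Sections \ref{ss}--\ref{st} concern $A_n<SO(D)$, and we put $m=\lfloor N/2\rfloor$. The first two lemmas provide a way of showing that certain sums of operators are non-zero.

\begin{lemma}\label{points}
Let $\phi$ be a monomial on $F^r$ which involves at least three variables, or has the form $xy^j$ with $j\geq 2$, or the form $y^4$. Then there are points $z_a$, $a\in I$, spanning $F^r$, such that
\[\sum z_a=0,\qquad\sum z_a\otimes z_a=0,\qquad\sum\phi(z_a)\neq 0.\]
Moreover $p\nmid|I|$, and $|I|$ is bounded in terms of $r$.
\end{lemma}

\begin{proof}
In the first case start with $(1,\ldots,1)$ and cancel the mixed second moments by points in the coordinate planes. In the second case start with the points $(1,1)$ and $(-1/t,t)$ of the $(x,y)$-plane, where $t\neq 0$ and $t^{j-1}\neq 1$. In both cases the remaining moments can be cancelled by two points on each axis, and $\phi$ vanishes at all the added points. In the third case start with no points. Finally, in all cases, add the four fourth roots of unity on each axis, and add the point $0$ if necessary.
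\end{proof}

Regard $I$ as a subset of $\{1,\ldots,n\}$. The $r$ coordinates of the family $(z_a)$ are linearly independent vectors in $F^I$, and they span a totally isotropic subspace $U_I'\subseteq D_I$. Choose a dual totally isotropic subspace $U_I\subseteq D_I$ and identify it with $F^r$ by means of the dual basis. The projection of $v_a-v_b$ to $U_I$ along $(U_I')^\perp$ is then $z_a-z_b$, where $z_a=0$ for $a\notin I$. Let $T_I\leq SO(D_I)$ be the diagonal torus of $GL(U_I)$, acting dually on $U_I'$ and trivially on $(U_I+U_I')^\perp$.

Let $D'\subseteq D$ be a non-degenerate subspace of bounded codimension, and let $L$ be an $SO(D')$-module. An \emph{isotropic $k$-vector} is a product $w_1\wedge\cdots\wedge w_k$ of vectors from a totally isotropic subspace of $D'$. A \emph{$(k,d)$-family} is an $SO(D')$-equivariant map $P$ from the isotropic $k$-vectors to $\End_F(L)$ which is given, for each totally isotropic subspace, by homogeneous polynomials of degree $d$ in the Pl\"ucker coordinates. We call $P$ \emph{separable} if $t_1\cdots t_d$ has a non-zero coefficient in
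\begin{equation}\label{sep}
P\Big(b_1\wedge\cdots\wedge b_{k-1}\wedge\sum_lt_lw_l\Big)
\end{equation}
for some vectors $b_i,w_l$ in a totally isotropic subspace. For this it suffices that some monomial with all exponents less than $p$ has a non-zero coefficient, since the $w_l$ may be repeated. If $P$ is separable then, by density and Witt's theorem, any linearly independent $b_i,w_l$ in a totally isotropic subspace will do.

For $S=\{a_0,\ldots,a_k\}$ put $\xi_S=(v_{a_1}-v_{a_0})\wedge\cdots\wedge(v_{a_k}-v_{a_0})$. This is well defined up to sign.

\begin{lemma}\label{key}
Assume that $k\in\{1,2\}$ and $d\in\{6,8,\ldots,14\}$, or that $k\in\{3,4\}$ and $d=4$. There are disjoint sets $I_0,\ldots,I_k$ of bounded size, with data as above, which have the following property. Let $U=\bigoplus U_{I_i}$ and let $\bar\xi_S$ be the projection of $\xi_S$ to $\Lambda^kU$. Let $P$ be a separable $(k,d)$-family for a space $D'$ containing all $D_{I_i}$. Then
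\[\sum_{S\text{ a transversal of }I_0,\ldots,I_k}P(\bar\xi_S)\]
has a non-zero component for a character of $\prod T_{I_i}$ which is non-trivial on every factor.
\end{lemma}

\begin{proof}
Let $r=k-1+d$, and let $y_1,\ldots,y_{k-1},x_1,\ldots,x_d$ be the coordinates on $F^r$. For $k+1$ points $\zeta_i\in F^r$ put
\[\Phi(\zeta_0,\ldots,\zeta_k)=\prod_{l=1}^d\det\big(1,y_1(\zeta_i),\ldots,y_{k-1}(\zeta_i),x_l(\zeta_i)\big)_{0\leq i\leq k}.\]
The table gives the coefficient $\kappa$ in $\Phi$ of a certain monomial $\prod_i\phi_i(\zeta_i)$.
\[\begin{array}{c|l|c}
k&\phi_0,\ldots,\phi_k&\kappa\\\hline
1&x_1x_2x_3,\ \ x_4\cdots x_d&\pm1\\
2&x_1y_1^{d-1},\ \ x_2x_3y_1,\ \ x_4\cdots x_d&\pm1\\
3&x_1y_1^2,\ \ x_2y_1^2,\ \ x_3y_2^2,\ \ x_4y_2^2&\pm4\\
4&x_1y_1^2,\ \ x_2y_1^2,\ \ x_3y_2^2,\ \ x_4y_2^2,\ \ y_3^4&\pm4
\end{array}\]
To check it, set the variables which do not occur equal to zero and expand each determinant along its last column. For $k=2$ we get, up to sign, the coefficient of $s^{d-1}s'$ in $s's^2(s-s')^{d-3}$. For $k=3$ we get that of $(ss'tt')^2$ in $ss'tt'(s-s')^2(t-t')^2$. For $k=4$, expansion along the column of $y_3$ leads back to $k=3$.

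Choose $I_i$ by applying Lemma \ref{points} to $\phi_i$. View the $y_j$ and $x_l$ as linear forms on $U$ by means of the sum map $U\to F^r$, and extend them to a basis of $U^*$. As $\ell$ runs over the linear forms on $\End_F(L)$, the functions $\ell\circ P$ on the decomposable elements of $\Lambda^kU$ form a $GL(U)$-module. By separability this module has a non-zero vector of degree $d$ in each $y_j$, degree 1 in each $x_l$ and degree 0 in the other coordinates. Only one monomial in the Pl\"ucker coordinates has these degrees. So, for a suitable $\ell$,
\[\ell(P(\xi))=\prod_{l=1}^d(y_1\wedge\cdots\wedge y_{k-1}\wedge x_l)(\xi).\]
Now conjugate the sum in the lemma by $(t_0,\ldots,t_k)\in\prod T_{I_i}$ and apply $\ell$. The result is $\sum_S\Phi(t_0z_{a_0},\ldots,t_kz_{a_k})$. In it the character $\prod\phi_i(t_i)$ has coefficient $\kappa\prod_i\sum_{a\in I_i}\phi_i(z_a)\neq 0$.
\end{proof}

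We write $\tau(t)$ for the element of $\prod T_{I_i}$ which acts on $U$ as the scalar $t$.

For the rest of this section and in the next one, $\la\neq 0$ is a partition which is a restricted weight of $SO(D)$, and we assume that $V=L(\la)$ \emph{is irreducible for} $A_n$. If $\la$ is chiral we write $\hL(\la)=V\oplus V'$. A transposition exchanges $V$ and $V'$, so $V'$ is also irreducible for $A_n$.

\begin{lemma}\label{seven}
We have $\la_1\leq 7$.
\end{lemma}

\begin{proof}
For an isotropic 2-vector $\xi$ we have $1+\xi\in SO(D)$. Let $P(\xi)$ be the part of degree 6 of its action on $V$. This is a $(2,6)$-family, and we claim that it is not separable.

Take the sets $I_i$ of Lemma \ref{key}. For a 3-cycle $g$ with support $S$ put $X_g=g-g^{-1}=\pm\xi_S$. For generic $t$ the Cayley transforms $(1+t^{-2}X_g)(1-t^{-2}X_g)^{-1}$ lie in $SO(D)$ and are permuted by $A_n$. So their sum acts on $V$ as a scalar. Conjugate by $\tau(t)$ and let $t\to\infty$. It follows that the sum of the elements $1\pm2\bar\xi_S$, over all 3-subsets $S$ and both signs, acts as a scalar. Its component of weight 12 for $\tau$ gives $\sum_SP(\bar\xi_S)=0$. If $S$ does not meet $I_i$, the corresponding term commutes with $T_{I_i}$. So Lemma \ref{key} proves the claim.

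For this family the coefficient of $t_1\cdots t_6$ in (\ref{sep}) is $\prod_{l=1}^6(b_1\wedge w_l)$. Hence all such products vanish on $V$. If $p\notin\{3,5\}$, Lemma \ref{root}(i) gives $\la_1+\la_2\leq 5$. If $p\in\{3,5\}$, Lemma \ref{root}(ii) gives $\la_1-\la_m\leq 5$, and $\la_m\leq 2$ because $\la$ is restricted.
\end{proof}

Let $\nu$ be a partition with $\nu_1=c$. For a $k$-vector $\xi$ let $\eps(\xi)$ and $\iota(\xi)$ denote exterior multiplication and contraction. Define $P_\nu(\xi)=(\eps(\xi)\iota(\xi))^{\otimes c}$ on $T^\nu$.

These operators are leading terms of isometries. Indeed, let $x=1+B$ be an isometry, where $B\in\Pi\otimes\Pi$ has rank $k=\dim\Pi$. Write $\Lambda^kB=\beta\,\xi\otimes\xi$ with $\beta\neq 0$. On an exterior power, $x$ acts as the sum of the tensors $\Lambda^jB$ for $0\leq j\leq k$, where $\eta\otimes\eta'$ acts as $\eps(\eta)\iota(\eta')$. The weights of $\tau$ in $\Lambda^jB$ are at most $2j$. Therefore, on $T^\nu$,
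\begin{equation}\label{top}
\tau(t)\,x\,\tau(t)^{-1}=t^{2kc}\beta^cP_\nu(\bar\xi)+\text{terms of lower degree in }t.
\end{equation}
The same holds for any dual pair of totally isotropic subspaces, and every isotropic $k$-vector arises as some $\bar\xi$. So $P_\nu$ induces a $(k,2c)$-family on $\hL(\nu)$.

\begin{lemma}\label{Psep}
Let $k\leq 4$, and let $\nu$ be a partition which is restricted for $SO(D')$, with $\nu_1=\cdots=\nu_k=c$ and $1\leq c\leq 7$. Then $P_\nu$ is separable on $\hL(\nu)$.
\end{lemma}

\begin{proof}
We use matrix coefficients between two $O(D')$-conjugates of $w_\nu$, each given by an isotropic flag. Take $b_i=u_i'$ for $i<k$, and let both flags begin with $u_1,\ldots,u_{k-1}$. Contraction with the $b_i$ removes these vectors from all the columns. So we may assume that $k=1$. In this proof $m$ denotes the rank of the remaining orthogonal group.

Take the flags $(u_1,\ldots,u_m)$ and $(u_1',\ldots,u_m')$, but replace $u_m'$ by $u_m$ if the dimension is even. For an isotropic vector $y$ put $y_i=\langle y,u_i\rangle$, $y_i'=\langle y,u_i'\rangle$ and $q_i=\sum_{l=1}^iy_ly_l'$. A column of length $i$ contributes the factor $\pm q_i$ to the matrix coefficient of $P_\nu(y)$, except that in even dimension a column of length $m$ contributes $\pm y_m^2$. As $y$ is isotropic, $q_m=-y_0^2/2$ in odd dimension and $q_{m-1}=-y_my_m'$ in even dimension. With $a_i=\nu_i-\nu_{i+1}$, the matrix coefficient is thus a non-zero multiple of
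\[y_0^{2\nu_m}\prod_{i<m}q_i^{a_i}\qquad\text{or}\qquad y_m^{\nu_{m-1}+\nu_m}(y_m')^{\nu_{m-1}-\nu_m}\prod_{i<m-1}q_i^{a_i}.\]

At most seven of the $q_i$ occur. So there is an interval $J\subseteq[2,m-2]$ of eight indices $j$ with $a_{j-1}=a_j=0$. We define a totally isotropic subspace as follows. For each $q_i$ which occurs, take $y_i,y_i'$ as free coordinates if $i$ lies below $J$, and $y_{i+1},y_{i+1}'$ if $i$ lies above $J$. Take also $y_0$, or $y_m$ and $y_m'$, as free coordinates. Choose the coordinates with indices in $J$ as linear functions of the free ones so as to cancel the quadratic form, and set all other coordinates equal to zero.

Order the free coordinates so that, on each side of $J$, those nearer to $J$ are larger. The lexicographically leading term of $q_i$ is then $y_iy_i'$ below $J$ and $-y_{i+1}y_{i+1}'$ above $J$. So the exponents in the leading monomial of the matrix coefficient are coefficients of $\nu$ with respect to the fundamental weights. These are less than $p$.
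\end{proof}

Let $1\leq k\leq 4$ and $|S|=k+1$. If $p\neq k+1$, let $x_S\in O(D)$ act as $-1$ on $D_S$ and as $1$ on $D_S^\perp$. If $p=k+1$, let $x_S$ be the sum, in the group algebra, of the $k!$ cycles with support $S$. In either case the isometries involved have determinant $(-1)^k$, and (\ref{top}) applies to all of them with $\xi=\xi_S$ and the same $\beta$. The element
\[C_k=\sum_{|S|=k+1}x_S\]
commutes with $\s_n$. By Schur's lemma its action on $\hL(\la)$ commutes with $SO(D)$ if $k$ is even or if $\la$ is not chiral. This also holds if $k$ is odd, $\la$ is chiral and $V\da_{A_n}\not\cong V'\da_{A_n}$, for then $C_k$ acts as zero.

\begin{lemma}\label{flat}
\begin{enumerate}
\item We have $\la_9\leq 1$.
\item Assume that $\la$ is not chiral or that $V\da_{A_n}\not\cong V'\da_{A_n}$. Then $\la_1\leq 2$ and $\la_3\leq 1$. If also $p\nmid n$, then $\la_1=1$.
\end{enumerate}
\end{lemma}

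\begin{proof}
Suppose that $C_k$ commutes with $SO(D)$ on $\hL(\la)$. Let $0\leq j\leq 5$, with $j=0$ if $k$ is odd. We claim that $\la_{j+1}=\cdots=\la_{j+k}=c$ is impossible if $k\leq 2$ and $c\geq 3$, and also if $k\geq 3$ and $c=2$.

Otherwise take the sets $I_i$ of Lemma \ref{key} for $d=2c$. Let $\chi$ be any character of $\prod T_{I_i}$ which is non-trivial on every factor. The $\chi$-component of $C_k$ acts as zero on $\hL(\la)$. Only transversals $S$ contribute to it, since $x_S$ commutes with $T_{I_i}$ if $S\cap I_i=\emptyset$. The torus and these $x_S$ are supported on a non-degenerate subspace of bounded dimension. Let $D'$ contain this subspace and be the orthogonal complement of $j$ hyperbolic planes, and put $\nu=(\la_{j+1},\ldots,\la_m)$. The irreducible $SO(D')$-summands of $\hL(\nu)$ are composition factors of $\hL(\la)$. So the $\chi$-component of the sum over the transversals acts as zero on $\hL(\nu)$ as well. By (\ref{top}) this contradicts Lemmas \ref{key} and \ref{Psep}.

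The claim for $k=2$ and Lemma \ref{seven} give $\la_6\leq 2$. The claim for $k=4$ then gives (i). The claims for $k=1$ and $k=3$ give the first assertion of (ii).

Finally let $\la_1=2$ in (ii). Take a single set $I$ as in Lemma \ref{points}, for $\phi=x_1x_2x_3x_4$ on $F^4$. By (\ref{top}), applied to $C_1$, we have $\sum_{a<b}P_\la(z_a-z_b)=0$. As in the proof of Lemma \ref{key}, $\phi=\ell\circ P_\la$ on $U_I$ for some $\ell$. The first and second moments of the $z_a$ vanish, so
\[0=\frac12\sum_{a,b=1}^n\phi(z_a-z_b)=n\sum_a\phi(z_a).\]
Hence $p\mid n$.
\end{proof}

\section{Chiral weights}\label{sh}

We now remove the assumption in Lemma \ref{flat}(ii). Let $\la\neq(1^m)$ be chiral. By Lemmas \ref{seven} and \ref{flat}(i) we have $\la=(1^m)+\mu$, where $\mu$ is a $p$-restricted partition of bounded size $d\geq 1$.

\begin{lemma}\label{d2}
We have $d\leq 2$ if $p\mid n$, and $d=1$ if $p\nmid n$.
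\end{lemma}

\begin{proof}
Let $\Lambda=L(1^m)$, which has dimension $\frac12\binom Nm$. Let $X$ be the irreducible $GL(D)$-module of highest weight $\mu$, and let $\widetilde X$ be the corresponding Weyl module. As $\mu$ is $p$-restricted, the $(1^d)$-weight space $X_0$ of $X$ is a non-zero $\s_d$-module \cite[Section 6.4]{gr}. Counting weights gives $\dim X=\binom nd\dim X_0+O(n^{d-1})$.

We first bound $\dim V$ from below. The highest weight vector of $\Lambda\otimes\widetilde X\subseteq T^\la$ generates the Weyl module of highest weight $\la$. By Weyl's dimension formula this submodule has codimension $o(n^d\dim\Lambda)$. The same is then true of its image in $\Lambda\otimes X$. Lemma \ref{rad} yields
\[\dim V\geq(1-o(1))\binom nd\dim X_0\,\dim\Lambda.\]

Let $Y=(\s_d\times\s_{n-d})\cap A_n$. As an $A_n$-module, $X$ is a subquotient of the irreducible $GL(M)$-module of highest weight $\mu$. By its weight space decomposition, the latter is the sum of $X_0\ua_Y^{A_n}$ and a module of dimension $O(n^{d-1})$. So $V$ is a composition factor of $(Z\otimes X_0)\ua^{A_n}_Y$ for some composition factor $Z$ of $\Lambda\da_Y$. It follows that
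\begin{equation}\label{Z}
\dim Z\geq\Big(\frac12-o(1)\Big)\binom Nm.
\end{equation}

In the Grothendieck group of $Y$ we have $[D]=[D_1]+[D_2]$. Here $D_2=S^{(n-d-1,1)}$, while $D_1$ is $S^{(d-1,1)}$ (zero for $d=1$) if $p\mid n$, and the permutation module $F^d$ if $p\nmid n$. Put $e=\dim D_1$. We have to show that $e\leq 1$.

The module $Z$ is a composition factor of some $\Lambda^jD_1\otimes\Lambda^{m-j}D_2$, which has dimension $(\binom ej2^{-e}+o(1))\binom Nm$. For $e\geq 2$ we have $\binom ej2^{-e}\leq\frac38$, unless $e=2$ and $j=1$. In that case lift $D_1$ and $D_2$ to characteristic 0, where $Y\leq SO(D_1\perp D_2)$. Then $D_1\otimes\Lambda^{m-1}D_2$ splits into two $Y$-modules of equal dimension, one in each half of $\Lambda^m(D_1\perp D_2)$. So $e\geq 2$ always contradicts (\ref{Z}).
\end{proof}

\begin{lemma}\label{noniso}
The modules $V\da_{A_n}$ and $V'\da_{A_n}$ are not isomorphic.
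\end{lemma}

\begin{proof}
Let $x_i^{\pm1}$ be the eigenvalues of a maximal torus on $D$, and put $\pi_j=\sum_i(x_i^j+x_i^{-j})$. The difference of the formal characters of $V$ and $V'$ is symmetric and changes sign under each substitution $x_i\mapsto x_i^{-1}$. So it equals $\psi\prod_i(x_i-x_i^{-1})$, where $\psi$ is invariant under all permutations and inversions of the $x_i$. All total degrees in $\psi$ are congruent to $d$ modulo 2. The part of highest total degree is the character of the irreducible $GL_m$-module of highest weight $\mu$. Hence $\psi=\pi_1$ if $d=1$, and $\psi=\frac12(\pi_1^2\pm\pi_2)+\kappa$ with a constant $\kappa$ if $d=2$.

We evaluate Brauer characters at $p$-regular elements of $A_n$ which have no eigenvalue $\pm1$ on $D$. If $p\nmid n$, then $n$ is odd and $d=1$, and $\psi=-1$ at an $n$-cycle. If $p\mid n$, then $n$ is even, and we use the cycle types $(n-i,i)$ with $i$ odd and prime to $p$. For $i=1$ we have $\pi_1=\pi_2=-1$. For $i\in\{3,5\}\setminus\{p\}$ we have $\pi_1=\pi_2=-2$. The two resulting values of $\psi$ are different, so one of them is non-zero.
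\end{proof}

\section{Weights with two columns}\label{st}

It remains to consider $\la=(2^b,1^{a-b})$ with $b\in\{1,2\}$, $b\leq a\leq m$ and $p\mid n$. We assume that $p\mid n$ in the next three lemmas, and we work in the Grothendieck group of $\s_n$. Write $[\nu]$ for the class of $S^\nu$ and $h_a$ for that of $\Lambda^aD$. Then $[n-a,1^a]=h_a+h_{a-1}$ and $h_a\da_{\s_{n-1}}=[n-1-a,1^a]$. Put
\[\alpha_a=(n-a-1,2,1^{a-1}),\quad\beta_a=(n-a-2,2^2,1^{a-2}),\quad\gamma_a=(n-a-1,3,1^{a-2}).\]

\begin{lemma}\label{classes}
We have $[\hL(2,1^{a-1})]=[\alpha_a]-R_1$ and $[\hL(2^2,1^{a-2})]=[\beta_a]+[\gamma_a]-R_2$, where
\[0\leq R_1\leq h_{a+1}+h_{a-1},\qquad 0\leq R_2\leq[\alpha_{a+1}]+[\alpha_{a-1}]+h_{a+2}+h_a+h_{a-2}.\]
\end{lemma}

\begin{proof}
The class $(h_1+2)h_a$ of $M\otimes\Lambda^aD$ is induced from $[n-1-a,1^a]$. By the branching rule,
\begin{equation}\label{h1}
h_1h_a=[\alpha_a]+h_{a+1}+h_{a-1}.
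\end{equation}
The class $(h_2+2h_1+1)h_a$ of $\Lambda^2M\otimes\Lambda^aD$ is induced from the class
\[[n-2-a,1^a]\boxtimes[1^2]+[n-1-a,1^{a-1}]\boxtimes[2]\]
of $\s_{n-2}\times\s_2$. By Pieri's rule it is the sum of $[\beta_a]+[\gamma_a]+[\alpha_{a+1}]+2[\alpha_a]+[\alpha_{a-1}]$ and the hooks with legs $a-1,a,a+1,a+2$. Hence
\[h_2h_a=[\beta_a]+[\gamma_a]+[\alpha_{a+1}]+[\alpha_{a-1}]+h_{a+2}+h_a+h_{a-2}.\]
In characteristic 0, $\Lambda^a\otimes\Lambda^b$ is the sum of the irreducible $O_N$-modules with column lengths $(a+i-j,\,b-i-j)$, where $i,j\geq 0$ and $i+j\leq b$. So the modules with column lengths $(a,1)$ and $(a,2)$ have classes $[\alpha_a]$ and $[\beta_a]+[\gamma_a]$. Now apply (\ref{R}).
\end{proof}

Let $c$ be the residue of $-a-1$, and let $\delta_i$ stand for one node of residue $i$. After subtracting the content of $(n)$, all $h_j$ have content 0, and the other contents are
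\begin{gather*}
\alpha_a:\ \delta_0-\delta_c,\qquad\qquad\alpha_{a\pm1}:\ \delta_0-\delta_{c\mp1},\\
\beta_a:\ \delta_0+\delta_{-1}-\delta_c-\delta_{c-1},\qquad\gamma_a:\ \delta_0+\delta_1-\delta_c-\delta_{c+1}.
\end{gather*}
If $\la$ is chiral then $a+1=n/2$, and so $c=0$.

\begin{lemma}\label{b1}
The module $L(2,1^{a-1})\da_{A_n}$ is irreducible if and only if $p\nmid a+1$. In that case it is isomorphic to $S^{\alpha_a}\da_{A_n}$.
\end{lemma}

\begin{proof}
Let $c\neq 0$. Then $R_1=0$, by comparing blocks. The module $S^{(n-1-a,1^a)}$ is irreducible, and its partition has a single addable node of residue 0. So $f_0^2$ kills it, and $[\alpha_a]=f_0[n-1-a,1^a]$ is irreducible. Its twist by $\sgn$ lies in a different block, so it remains irreducible for $A_n$.

Let $c=0$. Then $e_0[\alpha_a]=[n-1-a,1^a]=e_0h_a$ is irreducible. Hence $h_a$ is a composition factor of $[\alpha_a]$. It does not occur in $R_1$, so it occurs in $\hL(2,1^{a-1})$. Since $a\geq 2$, Lemma \ref{classes} and (\ref{h1}) give $\dim\hL(2,1^{a-1})\geq(N/3-2)\dim h_a$. Thus $\dim L(2,1^{a-1})>\dim h_a$, and the restriction is reducible.
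\end{proof}

\begin{lemma}\label{b2}
The module $L(2^2,1^{a-2})\da_{A_n}$ is reducible.
\end{lemma}

\begin{proof}
For $2\leq a\leq n-4$ the hook formula gives
\begin{equation}\label{ratio}
\frac{\dim S^{\beta_a}}{\dim S^{\alpha_{a+1}}}=\frac{(a-1)(a+2)}{2(a+1)}\cdot\frac{(n-1)(n-a-2)}{(n-2)(n-a-1)}.
\end{equation}
This is greater than 1 if $a\geq 3$.

Let $c\neq 0$. Then $\beta_a$ and $\gamma_a$ lie in different blocks. Of the terms bounding $R_2$, only $[\alpha_{a+1}]$ can lie in the block of $\beta_a$. This requires $p\mid a$, and hence $a\geq 3$. So $\hL(2^2,1^{a-2})$ has a composition factor in the block of $\beta_a$. The conjugate partitions of $\gamma_a$ and $\alpha_{a-1}$ are $\beta_{N-a}$ and $\alpha_{N-a+1}$, so the same argument gives a composition factor in the block of $\gamma_a$. As the weight is not chiral, the lemma holds in this case.

Let $c=0$. Then $e_{-1}^2[\beta_a]=0$, and
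\[e_0e_{-1}[\beta_a]=[n-a-2,1^a]=e_0e_{-1}h_{a+1}\]
is irreducible. Let $X$ be the composition factor of $[\beta_a]$ with $e_0e_{-1}X\neq 0$. Both $e_{-1}X$ and $e_{-1}h_{a+1}$ are irreducible, and they have the same image under $e_0$. So they are equal, and $X=h_{a+1}$. Comparing blocks shows that $R_2\leq h_{a+2}+h_a+h_{a-2}$. Hence $h_{a+1}$ occurs in $\hL(2^2,1^{a-2})$.

Put $B=\dim h_{a+1}$. Then $\dim h_{a+2}\leq NB/4$, while $h_a$ and $h_{a-2}$ have dimension at most $2B$. By (\ref{h1}) and (\ref{ratio}), $\dim S^{\beta_a}\geq(\frac12-o(1))NB$. So $\dim\hL(2^2,1^{a-2})\geq(\frac14-o(1))NB>2B$, and the restriction is reducible.
\end{proof}

\begin{theor}\label{nat}
Let $\la\neq 0$ be a partition which is a restricted weight of $SO(D)$. Then $L(\la)\da_{A_n}$ is irreducible if and only if $\la=(1^a)$, or $\la=(2,1^{a-1})$ with $p\mid n$ and $p\nmid a+1$.
\end{theor}

\begin{proof}
For $\la=(1^a)$ the restriction is irreducible by Peel's theorem. If any other $\la$ gives an irreducible restriction, Lemmas \ref{flat} and \ref{noniso} show that $p\mid n$, $\la_1=2$ and $\la_3\leq 1$. These weights are covered by Lemmas \ref{b1} and \ref{b2}.
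\end{proof}

\section{Defining characteristic case}\label{sd}

\begin{proof}[Proof of Theorem \ref{def}]
The listed modules restrict irreducibly by Theorem \ref{nat}. For (iii), note that $L(1^{(N+1)/2})$ restricts to $\Lambda^{(N-1)/2}D$.

Now let $V\da_{A_n}$ be irreducible. By Lemma \ref{dim}(ii), $G$ is classical of large rank. We use induction on $\dim G$, and assume first that $V=L(\la)$ is restricted. Then two weights of $V$ differ by a simple root. So the restriction of $V$ to the orthogonal subgroups of $G$ used in Cases 2 and 4 below is not a proper Frobenius twist.

\emph{Case 1: $W$ is irreducible, and either $G=\Spin(W)$ or $W$ is not of the form $E^\mu$.} Apply Lemma \ref{small}, Lemma \ref{huge} or Theorem \ref{nat}. If $W=D$, then $\la$ is integral, because the preimage of $A_n$ in $\Spin(D)$ does not split.

\emph{Case 2: $W=E^\mu$ and $G\neq\Spin(W)$.} The module $W$ is orthogonal, so $G=SL(W)$, and $V$ is irreducible for $SO(W)$ and stable under $O(W)$. Assume that $\dim V\neq\dim W$. By induction $W=D$, and the highest weight of $V$ for $SO(W)$ is $(1^a)$ or $(2,1^{a-1})$ with $a<N/2$. The first possibility gives (i).

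In the second, up to duality, $\la$ is the sum of the fundamental weights with indices 1 and $a'$, where $a'\in\{a,N-a\}$. The Weyl module is the kernel of $W\otimes\Lambda^{a'}W\to\Lambda^{a'+1}W$. By Lemma \ref{rad} its radical has dimension $0$ or $\binom N{a'+1}$. But by (\ref{h1}) its dimension exceeds $\dim V=\dim S^{\alpha_a}$ by $\binom N{a'-1}$. As $a'\neq N/2$, this is a contradiction.

Now let $W$ be reducible. Proper parabolic subgroups are reducible on $V$. So $G\neq SL(W)$, and $W$ is an orthogonal sum of irreducible submodules. A proper non-zero non-degenerate submodule of even dimension would give a non-central element of $G$ centralising the image of $\tA_n$, contrary to Schur's lemma. Hence $G=\Spin(W)$ and $W=W_1\perp W_2$, with both $W_i$ irreducible of odd dimension.

\emph{Case 3: both $W_i$ are non-trivial.} Then $V=V_1\otimes V_2$ for non-trivial irreducible $\Spin(W_i)$-modules $V_i$. By Lemma \ref{tens} we may assume that $V_1\da_{A_n}\cong D$. By induction $V_1$ is a Frobenius twist of $W_1$. So every weight of $V$ has at most one non-zero coordinate among those belonging to $W_1$. By the action of the Weyl group it has at most one non-zero coordinate altogether. Hence $V=W$, which is reducible.

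\emph{Case 4: $W_2=F$.} Let $\dim W=2l$. If $\la_l=0$, then $V$ extends to $O(W)$, and the reflection in $W_2$ contradicts Schur's lemma. So we may assume that $\la_l>0$. The highest weight of $V$ for $\Spin(W_1)$ is $(\la_1,\ldots,\la_{l-1})$. By induction $W_1=D$, and either $\la=(1^l)$, which is (iii), or $\la=(2,1^{l-1})$ with $p\mid n$ and $\dim V=\dim S^{\alpha_{l-1}}$.

In the latter case the Weyl module is the kernel of $W\otimes L(1^l)\to\Lambda^{l-1}W$. By Lemma \ref{rad} its radical has dimension $0$ or $\binom{N+1}{l-1}$. But by (\ref{h1}) its dimension exceeds $\dim V$ by $\binom N{l-1}$, a contradiction.

Finally suppose that $V$ is not a Frobenius twist of a restricted module. By Steinberg's tensor product theorem and Lemma \ref{tens}, it has exactly two non-trivial tensor factors, and they restrict to $D$ and to some $E^\mu_\pm$. The restricted case shows that $W=D$, that $G=\Spin(W)$, and that $E^\mu_\pm$ is a summand of $\Lambda^{N/2}D$. The tensor product of $D$ with such a summand is reducible even for $SO(D)$. This contradiction completes the proof.
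\end{proof}

\section{Imprimitive and extraspecial cases}\label{si}

In this section $V$ is a non-trivial irreducible $FA_n$-module. For $p=0$ the next lemma is due to Djokovi\'c and Malzan \cite{dm}. See \cite{nn} for related restrictions on the subgroup.

\begin{lemma}\label{imp}
The module $V$ is induced from a proper subgroup if and only if it is as in Theorem \ref{main}(iii) or (iv). The subgroup is then $A_{n-1}$ or $(\s_{n/2}\wr\s_2)\cap A_n$ respectively, and in the second case the inducing module has dimension 1. In particular the index is less than $2^{n-4}$.
\end{lemma}

\begin{proof}
Let $V=U\ua_Y^{A_n}$, and assume first that $Y$ is maximal. By Mackey's formula $\Hom_{Y\cap Y^g}(U,U^g)=0$ for all $g\in A_n\setminus Y$.

By \cite{vk} we have $\dim V\leq e^{-\kappa\sqrt n}\sqrt{n!}$ for an absolute constant $\kappa>0$. So $Y$ is not the stabiliser of a partition into pairs. It is not primitive either, as then $|Y|<4^n$ by \cite{ps}. Suppose that $Y$ stabilises a partition into at least three blocks of size at least 3, and let $g$ be a 3-cycle meeting three blocks. Then $g$ centralises $Y\cap Y^g$, which is impossible.

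Suppose that $Y$ stabilises a partition into two sets $B,B'$ of size at least 2. Take $x,x'\in B$ and $y,y'\in B'$, and put $g=(x,y)(x',y')$ and $z=(x,x')(y,y')$. Then $z$ is central in $Y\cap Y^g$ and $[g,Y\cap Y^g]\leq\langle z\rangle$. So $1+z$ lies in the Hom-space above, and $z$ acts on $U$ as $-1$. Consequently $(\s_B\times\s_{B'})\cap A_n$ acts on $U$ by the sign of $\s_B$, and $V$ is a quotient of $\Lambda^{|B|}M$. Comparing dimensions gives $|B|=n/2$, $p\nmid n$, $\dim U=1$ and $V\cong\Lambda^{n/2}D$. Conversely, if $n$ is even and $p\nmid n$, then $\Lambda^{n/2}M$ has two composition factors, and it is the sum of two modules induced from $Y$. So these are irreducible.

Suppose that $Y=A_{n-1}$. Taking $g=(1,2)(n-1,n)$ shows that $U$ does not extend to $\s_{n-1}$. So $U=E^\mu_\pm$ and $V\ua^{\s_n}=D^\mu\ua^{\s_n}$. This module is semisimple of length at most 2, so $\mu$ has exactly two conormal nodes, and their residues are different. Conversely, this condition implies that $D^\mu\ua^{\s_n}$ is the sum of two non-isomorphic irreducible modules exchanged by $\sgn$, so that $E^\mu_\pm\ua^{A_n}$ is irreducible. Let $\mu$ have $h$ rows. Its bottom addable node is conormal of residue $-h$, so the condition says that $\mu$ is a JS-partition with $p\nmid h$. By \cite[Lemma 8.1]{m5}, a JS-partition $\mu=\mu^\Mull$ of $n-1$ satisfies $n-1\equiv h^2\pmod p$.

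All the modules found extend to $\s_n$. Applying this to $A_{n-1}$, we see that $E^\mu_\pm$ is not induced. So non-maximal subgroups do not occur.
\end{proof}

\begin{lemma}\label{tind}
The group $A_n$ does not preserve a decomposition $V=U^{\otimes l}$ with $l\geq 2$, even up to permutation of the factors.
\end{lemma}

\begin{proof}
We have $2^l\leq\sqrt{n!}$, so $l<\binom n2$. Hence each orbit of $A_n$ on the factors is trivial or natural \cite[Theorem 5.2A]{dix}. If there is a natural orbit, then $U$ is an irreducible projective representation of $A_{n-1}$, and $\dim V\geq(n-3)^n>\sqrt{n!}$. So all orbits are trivial, which contradicts Lemma \ref{tens}.
\end{proof}

\begin{lemma}\label{extra}
The group $A_n$ normalises no irreducible elementary abelian subgroup of $PGL(V)$.
\end{lemma}

\begin{proof}
Let $E$ be such an $r$-group. The commutator form on $E$ is non-degenerate, and $|E|=(\dim V)^2\leq n!$. Let $E_0$ be a minimal $A_n$-submodule of $E$. It is non-trivial by Schur's lemma, since $A_n$ is perfect. So by Lemma \ref{dim}(ii) it is the module $D$ over $\mathbb F_r$. If $E_0$ were totally isotropic, $A_n$ would permute its $|E_0|\geq 2^{n-2}$ eigenspaces, contrary to Lemma \ref{imp}. So $E_0$ carries a non-degenerate invariant alternating form, which forces $r=2$.

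Now $V=V_0\otimes V_1$ and $\End_F(V_0)=\bigoplus_{e\in E_0}F\gamma_e$, where $\gamma_e$ is a lift of $e$. By Lemma \ref{tens}, $V_0$ is an irreducible $A_n$-module. The elements of $E_0$ are the subsets of $\{1,\ldots,n\}$ of even size, taken modulo complements if $n$ is even. The operators $\gamma_e$ and $\gamma_{e'}$ commute if $|e\cap e'|$ is even, and anticommute otherwise. The stabiliser of $\{i,j\}$ acts non-trivially on $F\gamma_{ij}$, as otherwise the orbit sum of $\gamma_{ij}$ would be a non-scalar invariant. So an element of this stabiliser negates $\gamma_{ij}$ if it exchanges $i$ and $j$, and fixes $\gamma_{ij}$ otherwise.

Thus $g=(1,2)(3,4)$ anticommutes with $\gamma_{12}$ and $\gamma_{34}$, and commutes with $\gamma_{ij}$ for $i,j>4$. Its action on $V_0$ is therefore a linear combination of $\gamma_{13},\gamma_{14},\gamma_{23},\gamma_{24}$. Each of these is negated by $(1,3)(2,4)$ or by $(1,4)(2,3)$, and both permutations commute with $g$. So $g$ acts as zero, which is absurd.
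\end{proof}

\section{Non-defining characteristic case}\label{sc}

\begin{lemma}\label{cross}
Let $V$ be a non-trivial irreducible $FA_n$-module. There is no finite simple group $S$ of Lie type in characteristic $r\neq p$ with $A_n\leq S\leq PGL(V)$.
\end{lemma}

\begin{proof}
Take a counterexample $(S,V)$ with $|S|$ minimal. Then $S$ is classical, with natural module $W$ say. The Landazuri--Seitz bounds \cite[Table 5.3.A]{kl} give $\dim V\geq 2^{\frac12\dim W-2}$. So $\dim W\leq n\log_2n+4$. By Lemma \ref{dim}(ii), every non-trivial composition factor of $W$ for $\tA_n$ is a scalar extension of the module $D$ over $\mathbb F_r$. In this proof $D$, $D_I$ and the $v_a$ are taken over $\mathbb F_r$.

We first show that $W$ is irreducible. Suppose that $A_n$ lies in a proper parabolic subgroup $P$. Then $P$ permutes the eigenspaces on $V$ of the centre of $O_r(P)$. There are at least two of these, and by Lemma \ref{imp} there are fewer than $2^{n-4}$. So some composition factor of $P$ contains $A_n$ and has a proper subgroup of index less than $2^{n-4}$. This factor is a classical group of dimension at least $n-2$, and such a group has no proper subgroup of that index \cite[Table 5.2.A]{kl}.

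Suppose that $\tA_n$ stabilises a proper non-degenerate subspace $W_1$ on which it acts non-trivially. Then $V=V_1\otimes V_2$ for the classical groups of $W_1$ and $W_1^\perp$. By Lemma \ref{tens}, $V_1$ is an irreducible $A_n$-module, and it gives a smaller counterexample. If $r=2$, $S$ is orthogonal and $A_n$ fixes a non-singular vector, then the stabiliser of this vector is a smaller counterexample. Hence $W$ is a scalar extension of $D$.

Let $\Gamma=\Omega(D)$, or $\Gamma=Sp(D)$ if $r=2$ and $n\equiv 2\pmod 4$. This group preserves all forms on $W$ which $A_n$ preserves, so it acts projectively on $V$. The action is linear, because the only possible proper cover of $\Gamma$ is the spin group, which does not split over $A_n$. If $r\nmid|I|$, the quadratic form $\sum_{a<b}x_ax_b$ is non-degenerate on $D_I$, and $\Omega(D_I)\leq\Gamma$. We let this group act on $\mathbb F_r^n$, trivially on the orthogonal complement of $D_I$.

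Take disjoint sets $I_1,\ldots,I_4$ of size 11 or 13, prime to $r$. Choose $g_j\in\Omega(D_{I_j})$ which is not a permutation matrix. Let $\mathcal B_j\neq\emptyset$ be the symmetric difference of $\{v_a:a\in I_j\}$ and its image under $g_j$. Its elements lie in $\mathbb F_r^{I_j}$ and have coordinate sum 1. The sum of all double transpositions is a scalar on $V$. Applying $\prod_j(\mathrm{Ad}\,g_j-1)$ to it, we obtain
\begin{equation}\label{rel}
\sum_{b\in\mathcal B_1\times\cdots\times\mathcal B_4}\pm\big((b_1,b_2)(b_3,b_4)+(b_1,b_4)(b_2,b_3)+(b_1,b_3)(b_2,b_4)\big)=0
\end{equation}
on $V$. Here $(b_i,b_j)$ is the reflection in $b_i-b_j$. All terms lie in $\Omega(D_I)$ for a set $I$ of bounded size prime to $r$.

Choose $J\supset I$ of size $n-1$ or $n$, prime to $r$. Let $D'\supseteq D_I$ be the orthogonal complement of a hyperbolic plane in $D_J$. The stabiliser in $\Omega(D_J)$ of a singular line of this plane has unipotent radical isomorphic to $D'$. Its eigenspaces give a decomposition $V=\bigoplus_{v\in D'}V_v$ with $xV_v=V_{xv}$ for $x\in\Omega(D')$, and $V_v\neq 0$ for some $v\neq 0$. By Witt's theorem we can choose such a $v$ outside $D_I$ and with any given projection to $D_I$. Fix one quadruple $b$ and arrange that
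\[\langle v,b_1-b_2\rangle=1,\qquad\langle v,b_1-b_3\rangle=\langle v,b_2-b_4\rangle=0.\]

The first two terms of (\ref{rel}) belonging to $b$ send $v$ to $v-b_1+b_2-b_3+b_4$, and the third fixes $v$. A term belonging to a quadruple $b'$ changes $v$ by a linear combination of the $b_j'$. Comparing components in the $\mathbb F_r^{I_j}$, we see that this combination can equal $-b_1+b_2-b_3+b_4$ only if $b'=b$. So the sum of the first two terms kills $V_v$. In other words, $x=(b_1,b_3)(b_2,b_4)$ acts on $V_v$ as $-1$.

However, $x$ is a non-central element of the quasisimple group $\Omega(W')$ for a suitable non-degenerate subspace $W'\subseteq D'\cap v^\perp$ of dimension 10. This group acts on $V_v$. As $x$ acts as a scalar, the whole group acts trivially. Since $p\neq 2$, this is a contradiction.
\end{proof}

\section{Proof of the main results}

\begin{proof}[Proof of Theorem \ref{main}]
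We follow the usual reduction by Clifford theory \cite{a}. If $K$ is imprimitive, then (iii) or (iv) holds by Lemma \ref{imp}. If $K$ preserves the two factors of a tensor decomposition, then (ii) holds by Lemma \ref{tens}. Otherwise every non-trivial normal subgroup of $K$ is irreducible.

Let $S=K^\circ$ if $K$ is infinite, and let $S$ be a minimal normal subgroup if $K$ is finite. By Lemma \ref{extra}, $S$ is a product of non-abelian simple groups. By Lemma \ref{tind} there is only one factor. Schur's lemma gives $C_K(S)=1$. So $K/S$ is solvable and $A_n\leq S$. As $K$ does not normalise $A_n$, we have $S\neq A_n$.

Suppose that $S$ is algebraic, or finite of Lie type in characteristic $p$. By Steinberg's restriction theorem $K$ is then of type $G$ for some $G$. Since $K$ is not classical, Theorem \ref{def} and Lemma \ref{b1} give (v) or (vi). Groups of Lie type in other characteristics are excluded by Lemma \ref{cross}, and sporadic groups are too small. So we may assume that $S=A_l$ with $l>n$.

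Suppose that $V$ is a spin module of $\tA_l$. Then $2^{l/5}\leq\sqrt{n!}$, so all orbits of $A_n$ on the $l$ points are trivial or natural. There are at least two natural orbits, since otherwise $V$ would be a spin module of $\tA_n$. Restriction to the preimage of $A_n\times A_{l-n}$ now expresses $V$ as a tensor product with a spin module of $\tA_n$ as a factor. This contradicts Lemma \ref{tens}.

Hence $V$ is an $A_l$-module. By \cite[Theorems A and A$'$]{kmt}, for large $n$ the subgroups of $A_l$ isomorphic to $A_n$ which are irreducible on a non-trivial $A_l$-module are exactly those in (i). All the cases occur, by that result, Lemmas \ref{tens} and \ref{imp}, and Theorem \ref{def}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{max}]
Assume that $V$ does not appear in Theorem \ref{main}. Let $N_\Gamma(H)\leq X<\Gamma$ and put $K=X\cap\Gamma_0$, a proper subgroup of $\Gamma_0$. By the definition of the class $\mathcal S$, the group $H$ cannot be realised over a smaller field and preserves no form other than those defining $\Gamma_0$. So $K$ is not classical. By Theorem \ref{main} it normalises $H$, and $H$ is then its socle. Hence $X=N_\Gamma(H)$.

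It remains to show that $\la$ has at most three normal nodes in cases (i)--(vi). Passing from $D^\mu$ to the socle of $e_iD^\mu$ lowers the number of normal $i$-nodes by 1. It raises each of the numbers for $i\pm1$ by at most 1, and changes no other number. Passing to the socle of $f_iD^\mu$ raises only the number for $i$, by 1. So each such step raises the total by at most 1.

In (i), $V$ is obtained in one step from a partition of $n+1$ with at most two normal nodes. In (ii) and (iii) it is obtained in at most two steps from a JS-partition. In (iv)--(vi), either $D^\la\da_{\s_{n-1}}$ is irreducible, or $D^\la$ is a Specht module with at most three removable nodes. In the latter case the largest $r$ with $e_i^rD^\la\neq 0$ is the number of removable $i$-nodes of its label. So the bound holds in all cases.
\end{proof}

\end{document}
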